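\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}

\begin{document}

\title{Dimension quotients of relatively free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Magnus--Witt theorem on dimension subgroups of free groups does not extend to free groups of varieties: every finite Abelian group embeds in a dimension quotient of a finite relatively free group of rank two. The same method shows that the dimension property is not preserved by free products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a group $G$, write $\mathfrak g$ for the kernel of the augmentation $\Z[G]\to\Z$, and put $D_n(G)=G\cap(1+\mathfrak g^n)$. The dimension subgroup $D_n(G)$ contains the lower central term $\gamma_n(G)$. One says that $G$ has the \emph{dimension property} if all the dimension quotients $D_n(G)/\gamma_n(G)$ vanish. Free groups have this property, by the theorem of W.~Magnus \cite{Ma} and E.~Witt \cite{Wi}. The first group without it was found by E.~Rips \cite{Ri}, for $n=4$, and N.~Gupta \cite{Gu} gave examples for each $n\geq4$. J.~A.~Sj\"ogren \cite{Sj} bounded the exponent of the $n$-th dimension quotient in terms of $n$. L.~Bartholdi and R.~Mikhailov \cite{BM} showed that every Abelian group of bounded exponent embeds in some dimension quotient. Recently A.~Tursunbaev \cite[Theorem~1.2]{Tu} proved that, for $n\geq 3$, the $n$-th dimension quotients are exactly the Abelian groups annihilated by $\operatorname{lcm}(1,\dots,n-2)$.

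These results leave open how far the Magnus--Witt theorem extends among free objects: \emph{does every relatively free group, that is, every free group of a variety of groups, have the dimension property?} The classical evidence is positive. The property holds whenever the lower central factors are torsion-free (S.~A.~Jennings \cite{Je}, P.~Hall \cite{Ha}). By a theorem of A.~L.~Shmel'kin \cite{Sh}, this covers all free polynilpotent groups, in particular the free soluble groups. It also holds for groups of prime exponent (see \cite{Pa}). The counterexamples mentioned above rest on relations which tie powers of particular elements to particular commutators. In a relatively free group such a relation must survive every substitution for the generators, and this is the difficulty of the question. To our knowledge it has not been decided before.

Our aim is to give a negative answer, with no restriction on the finite groups that occur. We prove (Theorem~\ref{main} and Corollary~\ref{finite}) that every finite Abelian group $C$ embeds in a dimension quotient of a finite nilpotent relatively free group of rank two. If $C$ is a $p$-group, the relatively free group can be taken to be a $p$-group. The rank is the least possible.

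In section~\ref{powers} we compare the Lie and tensor powers of an Abelian group with weighted generators, and show that the discrepancy between their filtrations can contain any finite Abelian group. Section~\ref{crit} gives a criterion for this discrepancy to appear in a dimension quotient. As a first application we show in section~\ref{products} that the free product of two finite groups with the dimension property need not have it (Theorem~\ref{free}). The main construction is in section~\ref{relfree}, where the relations required by the criterion are turned into laws.

Modules are right modules, $[a,b]=a^{-1}b^{-1}ab$, and $F'=\gamma_2(F)$. Group and ring commutators are left-normed, and $[a,{}_nb]=[a,b,\dots,b]$ with $n$ entries $b$. For the standard facts on free Lie algebras that we use, see \cite{Re}.

\section{Lie and tensor powers}\label{powers}

By a \emph{weighted group} we mean an Abelian group $U$ with a finite family of generators $u_1,\dots,u_s$ and non-negative integers $d_1,\dots,d_s$, their \emph{weights}. A \emph{relation} of $U$ is a vector $\alpha\in\Z^s$ with $\sum\alpha_iu_i=0$. Fix $c\geq2$. For $d\geq0$ define subgroups of $U^{\ot c}$ by
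\begin{align*}
T_d&=\langle\, u_{i_1}\ot\dots\ot u_{i_c}\mid d_{i_1}+\dots+d_{i_c}\geq d\,\rangle,\\
L_d&=\langle\, [u_{i_1},\dots,u_{i_c}]\mid d_{i_1}+\dots+d_{i_c}\geq d\,\rangle,
\end{align*}
where the brackets are taken in the tensor algebra. Then $L_d\subseteq L_0\cap T_d$, and we set
\[
K_{c,d}(U)=\operatorname{Im}\big(L_0\cap T_d\longrightarrow U^{\ot c}/(L_d+T_{d+1})\big).
\]

\begin{example}
Let $U$ be the free $\Z/16$-module on $a,b$. Give the elements $a$, $b$, $4a+2b$, $4b$ the weights $0,1,2,3$, and take $c=2$. Then
\[
8[a,b]=(4a+2b)\ot(4a+2b)-b\ot4b\in L_0\cap T_4 .
\]
The coefficient of $a\ot b$ vanishes on $L_4+T_5$ and equals $8$ on this element. Thus $K_{2,4}(U)\neq0$.
\end{example}

\begin{prop}\label{weighted}
Let $C$ be a finite Abelian group of exponent $c\geq2$. There are a finite weighted group $U$, annihilated by a power of $c$, and an integer $d\geq1$ such that $C$ embeds in $K_{c,d}(U)$.
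\end{prop}

Two devices in the proof come from earlier work. Matching the weight of an element with its divisibility is used in \cite{BM}, and multilinear forms are extended by means of retractions in \cite[\S5]{Tu}.

We first need a lemma. Let $\Omega$ be the bracketing operator $v_1\ot\dots\ot v_c\mapsto[v_1,\dots,v_c]$; it is an integral combination of permutations of the tensor factors. Let $V_0$ be free Abelian on $x_1,\dots,x_c$, let $\lambda_0=[x_1,\dots,x_c]$, and let $\Phi_0\colon V_0^{\ot c}\to\Z$ be the coefficient of $x_1\ot\dots\ot x_c$.

\begin{lemma}\label{trace}
For every permutation $\sigma$ of the tensor factors, $\Phi_0(\Omega\sigma\lambda_0)$ is divisible by $c$.
\end{lemma}

\begin{proof}
The multilinear part $R$ of $V_0^{\ot c}$ has a basis of $c!$ monomials. Its subgroup $\Omega(R)$ has a basis consisting of the $(c-1)!$ brackets which begin with $x_1$, and the coordinate at $\lambda_0$ is $\Phi_0$. The map $\psi=\Omega\sigma$ sends $R$ into $\Omega(R)$, so it has the same trace on both groups. It commutes with permutations of the variables, so in each of the two bases its diagonal entries are all equal. Hence
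\[
c!\,\Phi_0\big(\psi(x_1\ot\dots\ot x_c)\big)=(c-1)!\,\Phi_0(\psi\lambda_0).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{weighted}]
Expand $\lambda_0=\sum_{i\geq 1}\epsilon_i\,v_{i1}\ot\dots\ot v_{ic}$, with $\epsilon_i=\pm1$ and $v_{ij}\in\{x_1,\dots,x_c\}$. Let $V$ be obtained from $V_0$ by adjoining free generators $y_i$, one for each summand, and $z_2,\dots,z_c$. Replacing $v_{i1},\dots,v_{ic}$ one at a time by $y_i,z_2,\dots,z_c$, we write $\lambda_0$ as the sum of the decomposable tensors
\begin{gather}
\epsilon_i(v_{i1}-y_i)\ot v_{i2}\ot\dots\ot v_{ic},\label{t1}\\
\epsilon_iy_i\ot z_2\ot\dots\ot z_{j-1}\ot(v_{ij}-z_j)\ot v_{i,j+1}\ot\dots\ot v_{ic}\quad(2\leq j\leq c),\label{t2}\\
\Big(\sum_i\epsilon_iy_i\Big)\ot z_2\ot\dots\ot z_c.\label{t3}
\end{gather}
Let $p_0\colon V\to V_0$ be the retraction which kills the new generators. For $i\geq1$, let $p_i\colon V\to V_0$ be a retraction with $p_i(y_i)=v_{i1}$ and $p_i(z_j)=v_{ij}$. Define $\Phi\colon V^{\ot c}\to\Z$ on a basis monomial to be $\Phi_0p_0^{\ot c}$ if none of its factors is a $y$, to be $\Phi_0p_i^{\ot c}$ if exactly one factor is a $y$ and this factor is $y_i$, and to be zero otherwise.

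Then $\Phi(\lambda_0)=1$, and $\Phi$ vanishes on every rearrangement of \eqref{t1} and \eqref{t2}. On the rearrangement of \eqref{t3} by $\sigma$ it takes the value $\Phi_0(\sigma\lambda_0)$. By Lemma~\ref{trace} we have therefore obtained a decomposition
\begin{equation}\label{rows}
\lambda_0=\sum_r w_{r1}\ot\dots\ot w_{rc},\qquad
\Phi\big([w_{r\sigma(1)},\dots,w_{r\sigma(c)}]\big)\equiv0\pmod c
\end{equation}
for all $r$ and $\sigma$.

Choose positive integers $d_{rj}$ and $d$ such that a multiset of $c$ indices $(r,j)$ has total weight $d$ if and only if it is a row $\{(r,1),\dots,(r,c)\}$. To see that this is possible, consider the rational affine space defined by $\sum_jd_{rj}=1$ for all $r$. On this space the total weight of a multiset of size $c$ is non-constant unless the multiset is a row. So it suffices to take a point with positive coordinates outside finitely many hyperplanes, and to clear denominators.

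Let $U_0\subseteq V$ be generated by the elements $u_{rj}=c^{d_{rj}}w_{rj}$, with weights $d_{rj}$. Then $\lambda=c^d\lambda_0$ belongs to $T_d\subseteq U_0^{\ot c}\subseteq V^{\ot c}$. By the Dynkin--Specht--Wever identity, $c\lambda=\Omega\lambda\in L_d$. Since $U_0$ is free Abelian, $L_0$ is a direct summand of $U_0^{\ot c}$, and so $\lambda\in L_0$. By \eqref{rows} and the choice of weights, $\Phi$ vanishes modulo $c^{d+1}$ on $L_d+T_{d+1}$, whereas $\Phi(\lambda)=c^d$. Hence $\lambda$ gives an element of order $c$ in $K_{c,d}(U_1)$, where $U_1=U_0/c^{d+1}U_0$.

Finally, let $U$ be a direct sum of copies of the weighted group $U_1$. The projections onto the summands show that the corresponding copies of $\lambda$ are independent in $K_{c,d}(U)$. With enough copies, they generate a group containing $C$.
\end{proof}

\section{A criterion}\label{crit}

Let $E=E_1\supseteq E_2\supseteq\cdots$ be a filtered Abelian group, and let a group $\Gamma$ act on $E$ so that $E_j(g-1)\subseteq E_{j+1}$ for all $j$ and all $g\in\Gamma$. Let $A$ be the tensor algebra of $E$ modulo the tensors of length greater than $c$. We put
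\begin{equation}\label{H}
N=1+E+E^{\ot2}+\dots+E^{\ot c}\subseteq A^\times,\qquad H=N\rtimes\Gamma,
\end{equation}
with $\Gamma$ acting diagonally. The component in $E$ of an element of $N$ is called its \emph{linear part}.

\begin{theorem}\label{criterion}
Let $U$ be a finite weighted group, and let $a,h,\delta,d$ be positive integers with $hd\leq\delta\leq a$. Let $G$ be a group with elements $b_i\in\gamma_{a+hd_i}(G)$, $1\leq i\leq s$. Suppose that
\begin{enumerate}
\item[(i)] $b_1^{\alpha_1}\cdots b_s^{\alpha_s}\in\gamma_{a+\delta}(G)$ for all $\alpha$ in a generating set of the relations of $U$;
\item[(ii)] for some $E$ and $\Gamma$ as above there are homomorphisms $\chi\colon G\to H$ and $\pi\colon E\to U$ such that $\chi(b_i)\in N$, the map $\pi$ sends the linear part of $\chi(b_i)$ to $u_i$, and
\[
\pi(E_j)\subseteq\langle\, u_i\mid a+hd_i\geq j\,\rangle\quad\text{for all }j.
\]
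\end{enumerate}
Then $K_{c,d}(U)$ embeds in $D_n(G)/\gamma_n(G)$, where $n=ca+hd$.
\end{theorem}

The proof uses a bound for the lower central series of $H$. Let $A_n$ be the subgroup of $A$ generated by the tensors $e_1\ot\dots\ot e_l$ with $1\leq l\leq c$, $e_j\in E_{n_j}$ and $\sum n_j\geq n$. Let $\mathcal L_n$ be generated by the corresponding brackets $[e_1,\dots,e_l]$.

\begin{lemma}\label{lcs}
For all $n\geq1$ one has $\gamma_n(H)\cap N\subseteq1+\mathcal L_n+A_{n+1}$.
\end{lemma}

\begin{proof}
The set $N_n=1+\mathcal L_n+A_{n+1}$ is a subgroup, since $A_nA_n\subseteq A_{n+1}$, and $N_1=N$. Let $1+v\in N_n$, $1+w\in N$ and $g\in\gamma_j(\Gamma)$. The operator $g-1$ raises the filtration of $E$ by $j$, hence also the filtrations $(A_n)$ and $(\mathcal L_n)$. Moreover,
\[
[1+v,1+w]\equiv1+vw-wv\bmod A_{n+2},\qquad
[1+v,g]\equiv1+v(g-1)\bmod A_{n+j+1}.
\]
Thus $[N_n,N]\subseteq N_{n+1}$ and $[N_n,\gamma_j(\Gamma)]\subseteq N_{n+j}$. It follows that the subgroups $N_n\gamma_n(\Gamma)$ form a central series of $H$.
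\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $\lambda_1,\dots,\lambda_r$ generate $L_0\cap T_d$. Write each $\lambda_j$ as an integral combination of brackets $[u_{i_1},\dots,u_{i_c}]$, and let $w_j\in\gamma_{ca}(G)$ be the corresponding product of powers of the commutators $[b_{i_1},\dots,b_{i_c}]$.

We have $\prod b_i^{\alpha_i}-1\equiv\sum\alpha_i(b_i-1)$ modulo $\mathfrak g^{2a}$. By (i), the assignment $u_i\mapsto b_i-1$ therefore defines a homomorphism $U\to\mathfrak g^a/\mathfrak g^{a+\delta}$. Multiplication then gives a homomorphism
\[
U^{\ot c}\longrightarrow\mathfrak g^{ca}/\mathfrak g^{ca+\delta}.
\]
It sends $\lambda_j$ to the class of $w_j-1$, because
\[
[b_{i_1},\dots,b_{i_c}]-1\equiv[b_{i_1}-1,\dots,b_{i_c}-1]\bmod\mathfrak g^{(c+1)a}.
\]
Since $n\leq ca+\delta$ and $T_d$ is sent into $\mathfrak g^n/\mathfrak g^{ca+\delta}$, we obtain $w_j\in D_n(G)$.

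The subgroup $W$ of $D_n(G)/\gamma_n(G)$ generated by the $w_j$ is Abelian, as $2ca\geq n$. It is finite, since dimension quotients have finite exponent \cite{Sj}.

By (ii), $\chi(w_j)=1+\tilde\lambda_j$, where $\tilde\lambda_j\in E^{\ot c}$ and $\pi^{\ot c}(\tilde\lambda_j)=\lambda_j$. Suppose that $\prod w_j^{k_j}\in\gamma_n(G)$. By Lemma~\ref{lcs}, $\sum k_j\tilde\lambda_j$ lies in the component of length $c$ of $\mathcal L_n+A_{n+1}$. By (ii), $\pi^{\ot c}$ maps this component into $L_d+T_{d+1}$. Hence $w_j\mapsto\lambda_j$ defines an epimorphism $W\to K_{c,d}(U)$. Every quotient of a finite Abelian group is isomorphic to one of its subgroups, and the theorem follows.
\end{proof}

\section{Free products}\label{products}

\begin{theorem}\label{free}
For every finite Abelian group $C$ there are a finite metabelian group $G_0$ with the dimension property and a finite cyclic group $Z$ such that $C$ embeds in a dimension quotient of $G_0*Z$. The same holds with $Z$ infinite cyclic.
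\end{theorem}

\begin{proof}
We may assume that $C\neq0$. Take $c$, $U$ and $d$ from Proposition~\ref{weighted}, and let $k=\Z/q$, where $q$ is the exponent of $U$. Let $W$ be the direct sum of $U$ and the free $k$-module on symbols $e_{ij}$, where $1\leq i\leq s$ and $1\leq j<d+d_i$. Write $e_{i,d+d_i}=u_i$. Let $T$ be the endomorphism of $W$ which kills $U$ and sends $e_{ij}$ to $e_{i,j+1}$ for $j<d+d_i$. Put $t=1+T$ and $G_0=W\rtimes\langle t\rangle$. Then $u_i\in\gamma_{d+d_i}(G_0)$.

The group $G_0$ acts on $E=ke\oplus W$ by conjugation on $W$ and by the rules $et=e$ and $ew=e+w$ for $w\in W$. Let $n\geq2$ and $w\in D_n(G_0)$. Then $w\in D_2(G_0)=G_0'\subseteq W$, and
\[
w=e(w-1)\in WT^{n-1}\subseteq\gamma_n(G_0).
\]
So $G_0$ has the dimension property.

Filter $E$ by giving $e$ the weight $1$ and $e_{ij}$ the weight $j+1$, for $1\leq j\leq d+d_i$. Form the finite group $H$ of \eqref{H} with $\Gamma=G_0$. Let $Z=\langle z\rangle$ be infinite, or of the same order as $1+e\in N$. Let $G=G_0*Z$, and let $\chi\colon G\to H$ be the identity on $G_0$ and send $z$ to $1+e$.

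We apply Theorem~\ref{criterion} with $h=1$, $\delta=d$, $a=d+1$ and $b_i=[z,u_i]$. For a relation $\alpha$ we have $\prod b_i^{\alpha_i}\equiv[z,\prod u_i^{\alpha_i}]=1$ modulo $\gamma_{2d+1}(G)$, which is (i). The linear part of $\chi(b_i)$ is $e(u_i-1)=u_i$. Thus (ii) holds for the projection $\pi\colon E\to U$.
\end{proof}

\section{Relatively free groups}\label{relfree}

We come to the main result.

\begin{theorem}\label{main}
Let $C$ be a non-trivial finite Abelian group. There is a variety $\mathfrak V$, defined by finitely many laws in two variables, with the following property. For infinitely many $n$ there is a finite nilpotent group $H\in\mathfrak V$, of order dividing a power of $|C|$, such that
\[
C\ \text{ embeds in }\ D_n(G)/\gamma_n(G)
\]
whenever $G$ is a free group of rank at least two in a subvariety of $\mathfrak V$ containing $H$.
\end{theorem}

The variety generated by a finite nilpotent group $H$ is locally finite, and has the same class and exponent as $H$. This gives the following consequence.

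\begin{cor}\label{finite}
Every finite Abelian group embeds in a dimension quotient of a finite nilpotent relatively free group of rank two. For every prime $p$ there is a finite relatively free $p$-group of rank two without the dimension property.
\end{cor}

The proof has two steps. We first find words whose values satisfy the relations of $U$ under all substitutions from a certain linear group $\Gamma$. Substitutions from $H=N\rtimes\Gamma$ then produce errors lying in $N$. We remove these by taking commutators with further words $\kappa_1,\dots,\kappa_M$. These are chosen so that the iterated commutator kills $N$, but does not kill the elements of $\Gamma$ that we need.

Fix $c$, $U$ and $d$ as in Proposition~\ref{weighted}. Let $k=\Z/q$, where $q$ is the exponent of $U$, and choose $m\geq1$ such that $\epsilon^{2m}=\epsilon^m$ for all $\epsilon\in k$. Put
\[
m_i=m(d+d_i),\qquad M=c(c+1),\qquad\beta=2^M.
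\]
Let $F$ be the absolutely free group on $x,y$, and let $\omega=[y,x]$.

\medskip\noindent\textbf{Semi-invariant commutators.}

\begin{lemma}\label{semi}
There are an integer $\ell>2$ and words $\theta_1,\dots,\theta_s\in\gamma_\ell(F)\cap\gamma_\beta(F')$ such that
\begin{enumerate}
\item[(i)] their classes are part of a basis of $\gamma_\ell(F)/\gamma_{\ell+1}(F)$;
\item[(ii)] for each endomorphism $\phi$ of $F$ there is an integer $\epsilon$, independent of $i$, with $\phi(\theta_i)\equiv\theta_i^{\,\epsilon}\bmod\gamma_{\ell+1}(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g=\max(2s+1,\beta)$ and $\ell=2g+12$, and put
\[
\eta=[[\omega,x],[\omega,y]],\qquad\eta_j=[\eta,{}_j\omega],\qquad\theta_i=[\eta_i,\eta_{g-i}].
\]
Then $\theta_i\in\gamma_\ell(F)\cap\gamma_\beta(F')$. Suppose that $\phi$ has determinant $\Delta$ on $F/F'$. In the graded Lie ring of $F$ it multiplies $\omega$ by $\Delta$ and $\eta$ by $\Delta^3$. Hence it multiplies every $\theta_i$ by $\Delta^{g+6}$, which proves (ii).

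Reduce this free Lie ring modulo a prime. The classes of $\omega$ and $\eta$ are linearly independent, so they freely generate a free Lie subalgebra, by the Shirshov--Witt theorem. By Lazard elimination the $\eta_j$ also freely generate a free subalgebra. As $i<g-i$, the $\theta_i$ are linearly independent. This holds for every prime, which proves (i).
\end{proof}

\noindent\textbf{The ring $\Lambda$.}
Let $Q=F/\gamma_{\ell+1}(F)$, let $t_i$ be the image of $\theta_i$ in $Q$, and put $T_i=t_i-1$. The $t_i$ are central. Choose elements of $Q$ representing bases of its lower central factors, and list them by increasing weight, beginning with $x,y,\omega$ and ending with $t_1,\dots,t_s$. A \emph{standard monomial} is a product of non-negative powers of the elements $g-1$, taken in order as $g$ runs through the list; its weight is the sum of the weights of its factors. Let $I$ be the augmentation ideal of $k[Q]$. We use the basis theorem of Jennings and Hall (\cite{Je}, \cite{Ha}; see also \cite{Pa}): for $j\leq r$, the standard monomials of weight at least $j$ and less than $r$ form a basis of $I^j/I^r$. This holds over $\Z$, since $Q$ has torsion-free lower central factors, and hence over $k$.

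Put $e=\ell+2\beta+1$ and $r=e+\ell\max_im_i$, and let
\[
\mu=(x-1)^\ell(\omega-1)^\beta,
\]
a standard monomial of weight $e-1$. Let $\Lambda$ be the quotient of $k[Q]/I^r$ by the ideal $J$ generated by the central elements
\[
T_i^{m_i+1}\quad(1\leq i\leq s),\qquad\sum_i\alpha_iT_i^{m_i}\quad(\alpha\text{ a relation of }U).
\]
Write $\Lambda_j$ for the image of $I^j$ in $\Lambda$, with $\Lambda_0=\Lambda$.

\begin{lemma}\label{ring}
{\rm(i)} For every integer $\epsilon$ and every relation $\alpha$ of $U$, one has $\sum_i\alpha_i(t_i^\epsilon-1)^{m_i}=0$ in $\Lambda$.

{\rm(ii)} There is an additive map $\pi_0\colon\Lambda\to U$ such that $\pi_0(fT_i^{m_i})=u_i$ for all $f\in\mu+\Lambda_e$, and
\[
\pi_0(\Lambda_j)\subseteq\langle\, u_i\mid e-1+\ell m_i\geq j\,\rangle\quad\text{for all }j.
\]
\end{lemma}

\begin{proof}
Since $T_i^{m_i+1}=0$ in $\Lambda$, we have $(t_i^\epsilon-1)^{m_i}=\epsilon^{m_i}T_i^{m_i}=\epsilon^mT_i^{m_i}$. This gives (i).

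Define $\pi_0$ on $k[Q]/I^r$ by sending $\mu T_i^{m_i}$ to $u_i$, and all other standard monomials to zero. If $\mu'$ is a standard monomial, then so is $\mu'T_i^{m_i}$, and it equals $\mu T_j^{m_j}$ only when $\mu'=\mu$ and $j=i$. It follows that $\pi_0$ kills $J$ and that $\pi_0(fT_i^{m_i})=u_i$. The last assertion holds because $\mu T_i^{m_i}$ has weight $e-1+\ell m_i$.
\end{proof}

\noindent\textbf{The variety.}
Put
\[
\kappa_0=[y,{}_\ell x,{}_\beta\omega],\qquad
\xi_i=[\kappa_0,{}_{m_i}\theta_i],\qquad
\rho_\alpha=\xi_1^{\alpha_1}\cdots\xi_s^{\alpha_s}.
\]
Thus $\kappa_0\in\gamma_e(F)\cap\gamma_\beta(F')$ and $\xi_i\in\gamma_{e+\ell m_i}(F)$. For $1\leq j\leq M$ put
\[
\beta_j=2^{M-j},\qquad\kappa_j=[y,{}_{n_j}x,{}_{\beta_j-1}\omega],\qquad\nu_j=n_j+2\beta_j-1,
\]
where the integers $n_j\geq2$ are chosen in turn so that
\begin{equation}\label{long}
\nu_j\geq\nu_1+\dots+\nu_{j-1}+1+r.
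\end{equation}
Then $\kappa_j\in\gamma_{\nu_j}(F)\cap\gamma_{\beta_j}(F')$. Note that the $\nu_j$ increase, while the $\beta_j$ decrease. Let $\mathfrak V$ be the variety defined by the laws
\begin{equation}\label{laws}
[\rho_\alpha,\kappa_1,\dots,\kappa_M]=1,
\end{equation}
where $\alpha$ runs through a finite generating set of the relations of $U$.

\medskip\noindent\textbf{The group $H$.}
Write $X=x-1$ and $Y=y-1$. The Magnus expansion of $\kappa_j-1$ begins with a Lie element of degree $\nu_j$. In this element the monomial
\[
W_j=(YX)^{\beta_j-1}YX^{n_j}
\]
has coefficient $\pm1$. Indeed, order monomials lexicographically with $Y>X$. The leading monomials of $[Y,{}_{n_j}X]$ and $[Y,X]$ are $YX^{n_j}$ and $YX$. Since $n_j\geq2$, each further bracket with $[Y,X]$ multiplies the leading term on the left by $-YX$.

Let $P=\nu_1+\dots+\nu_M$, and let
\[
S=kv_0\oplus\dots\oplus kv_P\oplus\Lambda .
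\]
We let $X$ and $Y$ act on $S$ as follows. For $1\leq i\leq P$, the $i$-th letter of the monomial $W_MW_{M-1}\cdots W_1$ sends $v_{i-1}$ to $v_i$, and the other letter kills $v_{i-1}$. Next, $v_PX=0$ and $v_PY=1\in\Lambda$. On $\Lambda$ the action is by right multiplication. All monomials of degree $P+1+r$ act as zero, so $S$ is an $F$-module. Let $\Gamma_0$ be the image of $F$ in $\operatorname{Aut}(S)$; it is nilpotent of class at most $P+r$.

For $0\leq j\leq M$, let $S_j$ be the submodule spanned by $\Lambda$ and the $v_i$ with $i\geq\nu_{j+1}+\dots+\nu_M$. Thus $kv_P\oplus\Lambda=S_0\subseteq S_1\subseteq\dots\subseteq S_M=S$.

\begin{lemma}\label{support}
Let $w\in F$ and $1\leq j\leq M$.
\begin{enumerate}
\item[(i)] If $w\in\gamma_\beta(F')$, then $S(w-1)\subseteq\Lambda$.
\item[(ii)] If $w\in\gamma_{\beta_j}(F')$, then $S(w-1)\subseteq S_j$.
\item[(iii)] If $w\in\gamma_{\nu_j}(F)$, then $S_{j-1}(w-1)=0$.
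\end{enumerate}
\end{lemma}

\begin{proof}
The group $F'$ lies in the normal closure of $y$. So for $w\in\gamma_l(F')$, every monomial in the Magnus expansion of $w-1$ contains $Y$ at least $l$ times. A monomial with non-zero action on $S/S_j$ is a subword of $W_M\cdots W_{j+1}$, and this word contains $Y$ only $\beta_M+\dots+\beta_{j+1}=\beta_j-1$ times. This proves (ii). Part (i) follows in the same way, since $W_M\cdots W_1$ contains $Y$ only $\beta-1$ times. Part (iii) follows from \eqref{long}.
\end{proof}

Now let $\sigma\geq P+r$ be any integer, and put
\[
E=S\ot_kk[\tau]/(\tau^{\sigma+1}),\qquad t=1+\tau,\qquad\Gamma=\Gamma_0\times\langle t\rangle .
\]
Filter $E$ by giving $v_i\tau^l$ the weight $i+l+1$, and $\Lambda_j\tau^l$ the weight $P+j+l+2$. The operators $X,Y,\tau$ raise this filtration, so we may form the group $H=N\rtimes\Gamma$ of \eqref{H}. It is finite, and it is nilpotent by Lemma~\ref{lcs}. Since $\Gamma$ acts unipotently on $k$-modules, the order of $H$ divides a power of $c$.

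\begin{prop}\label{member}
The group $H$ belongs to $\mathfrak V$.
\end{prop}

\begin{proof}
Let $\psi\colon F\to H$ be any homomorphism. Its composite with the projection onto $\Gamma_0$ lifts to an endomorphism $\phi$ of $F$. The words $\rho_\alpha$ and $\kappa_j$ lie in $F'$, so their values have trivial component in $\langle t\rangle$.

We first show that $\psi(\rho_\alpha)\in N$. The element $\phi(\kappa_0)$ acts trivially on $\Lambda$, because $e>\ell$, and on $S/\Lambda$, by Lemma~\ref{support}(i). Thus it acts on $S$ as $1+\varphi$, with $\varphi\in\operatorname{Hom}_k(S/\Lambda,\Lambda)$. The element $\phi(\theta_i)$ also acts trivially on $S/\Lambda$. By Lemma~\ref{semi} it acts on $\Lambda$ as $t_i^\epsilon$, with $\epsilon$ independent of $i$. Hence $\phi(\xi_i)$ acts as $1+\varphi\cdot(t_i^\epsilon-1)^{m_i}$, and $\phi(\rho_\alpha)$ acts as
\[
1+\varphi\cdot\sum_i\alpha_i(t_i^\epsilon-1)^{m_i}.
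\]
This is the identity by Lemma~\ref{ring}(i), as required.

Let $g_j\in\Gamma$ be the image of $\psi(\kappa_j)$. The word $\phi(\kappa_j)$ again lies in $\gamma_{\nu_j}(F)\cap\gamma_{\beta_j}(F')$. So Lemma~\ref{support}(ii) and (iii) give
\begin{equation}\label{zero}
E(g_i-1)(g_j-1)=0\qquad\text{for }1\leq i<j\leq M.
\end{equation}
On $E^{\ot l}$ the operator $g_j-1$ is a sum, over the non-empty sets of tensor factors, of the operators which apply $g_j-1$ to each factor in the set. Among any $l+1$ non-empty subsets of $\{1,\dots,l\}$, two must meet. Therefore \eqref{zero} implies
\begin{equation}\label{zero2}
E^{\ot l}(g_{j_0}-1)(g_{j_1}-1)\cdots(g_{j_l}-1)=0\qquad\text{for }j_0<j_1<\dots<j_l .
\end{equation}

The subgroups $N^{(l)}=1+E^{\ot l}+\dots+E^{\ot c}$ are normal in $H$, and $H$ acts on $N^{(l)}/N^{(l+1)}\cong E^{\ot l}$ through $\Gamma$. By \eqref{zero2}, taking commutators with $l+1$ consecutive elements $\psi(\kappa_j)$ carries $N^{(l)}$ into $N^{(l+1)}$. Since $M\geq2+3+\dots+(c+1)$, we conclude that $\psi([\rho_\alpha,\kappa_1,\dots,\kappa_M])=1$.
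\end{proof}

It remains to see that the commutators with $\kappa_1,\dots,\kappa_M$ do not kill the individual words $\xi_i$. Put $\zeta_i=[\xi_i,\kappa_1,\dots,\kappa_M]$.

\begin{lemma}\label{value}
There are $f\in\mu+\Lambda_e$ and a sign, both independent of $i$, such that $v_0(\zeta_i-1)=\pm fT_i^{m_i}$. The operator $\zeta_i-1$ kills $\Lambda$ and $v_1,\dots,v_P$.
\end{lemma}

\begin{proof}
The only monomial of $[Y,{}_\ell X]$ which begins with $Y$ is $YX^\ell$. Hence
\[
f_0:=v_P\big([y,{}_\ell x]-1\big)\in(x-1)^\ell+\Lambda_{\ell+1}.
\]
The word $[y,{}_\ell x]$ acts trivially on $\Lambda$, and $F$ acts trivially on $S_0/\Lambda$. Taking commutators on $S_0$, we get
\[
f:=v_P(\kappa_0-1)=f_0(\omega-1)^\beta\in\mu+\Lambda_e,\qquad v_P(\xi_i-1)=fT_i^{m_i}.
\]
As in the preceding proof, $\xi_i$ acts on $S$ as $1+\varphi_i$ with $\varphi_i\in\operatorname{Hom}_k(S/\Lambda,\Lambda)$. Each $\kappa_j$ acts trivially on $\Lambda$, by Lemma~\ref{support}(iii). Composing operators from left to right, we therefore have
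\[
\zeta_i-1=(\kappa_M^{-1}-1)\cdots(\kappa_1^{-1}-1)\,\varphi_i\quad\text{on }S.
\]
Here the $\kappa_j$ occur in the order opposite to that of \eqref{zero}. The product in front of $\varphi_i$ has no terms of degree less than $P$, and it contains $W_M\cdots W_1$ with coefficient $\pm1$. So on $S/\Lambda$ it kills $v_1,\dots,v_P$ and sends $v_0$ to $\pm v_P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\sigma\geq P+r$, and let $H$ be the group constructed above. Let $G$ be free of rank at least two in a subvariety of $\mathfrak V$ containing $H$, and let $x,y$ be two of its free generators. Put
\begin{gather*}
h=\ell m,\qquad\delta=e+hd,\qquad a=\delta+P+\sigma+1,\\
z=[y,{}_\sigma x],\qquad b_i=[\zeta_i,z].
\end{gather*}
Then $hd\leq\delta\leq a$, $\xi_i\in\gamma_{\delta+hd_i}(G)$ and $b_i\in\gamma_{a+hd_i}(G)$. We check the two conditions of Theorem~\ref{criterion}.

The map $w\mapsto[w,\kappa_1,\dots,\kappa_M,z]$ induces a homomorphism from $\gamma_\delta(G)$ to $\gamma_a(G)/\gamma_{a+\delta}(G)$. By \eqref{laws},
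\[
b_1^{\alpha_1}\cdots b_s^{\alpha_s}\equiv[\rho_\alpha,\kappa_1,\dots,\kappa_M,z]=1\bmod\gamma_{a+\delta}(G).
\]
This is condition (i).

Define $\chi\colon G\to H$ by $\chi(x)=xt$ and $\chi(y)=y(1+v_0)$, where $x,y$ on the right denote their images in $\Gamma_0$; send any other free generator to $1$. Since $\Gamma$ has class at most $\sigma$, we have $\chi(z)\in N$, and hence $\chi(b_i)\in N$.

Taking the coefficient of $v_0$ in the linear part, and killing $\Gamma_0$, defines a homomorphism
\[
H\longrightarrow\big(k[\tau]/(\tau^{\sigma+1})\big)\rtimes\langle t\rangle .
\]
It sends $\chi(x)$ to $t$ and $\chi(y)$ to the constant polynomial $1$. So the coefficient of $v_0$ in the linear part $\bar z$ of $\chi(z)$ is $\tau^\sigma$. By Lemma~\ref{value}, the linear part of $\chi(b_i)$ is
\[
-\bar z(\zeta_i-1)=\varepsilon fT_i^{m_i}\tau^\sigma,
\]
where $\varepsilon=\pm1$ does not depend on $i$.

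Define $\pi\colon E\to U$ by $\pi(w\tau^\sigma)=\varepsilon\pi_0(w)$ for $w\in\Lambda$, and let $\pi$ vanish on all $v_i\tau^l$ and on $\Lambda\tau^l$ for $l<\sigma$. By Lemma~\ref{ring}(ii), $\pi$ sends the linear part of $\chi(b_i)$ to $u_i$. The subgroup $\Lambda_j\tau^\sigma$ has weight $P+j+\sigma+2$, and
\[
P+(e-1+\ell m_i)+\sigma+2=a+hd_i.
\]
So the same lemma gives $\pi(E_j)\subseteq\langle u_i\mid a+hd_i\geq j\rangle$. This is condition (ii).

By Theorem~\ref{criterion} and Proposition~\ref{weighted}, the group $C$ embeds in $D_n(G)/\gamma_n(G)$ for $n=ca+hd$. The laws \eqref{laws} do not depend on $\sigma$, and letting $\sigma$ grow gives infinitely many values of $n$.
\end{proof}

\noindent\textbf{Remark.}
The values of $n$ obtained here are large, and we do not know the least $n$ for which a relatively free group can have $D_n\neq\gamma_n$. It is at least $5$. Indeed, equality holds in every group for $n\leq3$. For $n=4$, M.~Hartl, R.~Mikhailov and I.~B.~S.~Passi \cite[\S\S3--4]{HMP} show that $D_4(G)/\gamma_4(G)$ lies in the image of a homomorphism
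\[
\operatorname{Tor}(G/G',G/G')\longrightarrow\gamma_3(G)/\gamma_4(G)
\]
which sends the generator determined by $x_1,x_2\in G$ and $q\geq 1$, with $x_1^q,x_2^q\in G'$, to the class of $[x_2,x_1^q]$. If $G$ is relatively free, then either $G/G'$ is torsion-free, or it is a free $\Z/q$-module and the free generators of $G$ have order $q$. In both cases this homomorphism is trivial.

\end{document}
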